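\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sfo}{\operatorname{sf}}

\title[First passage times via skip-free chains]{First passage times of finite Markov chains via skip-free chains: a polynomial reduction and an exponential gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the fluctuation theory of skip-free Markov chains reaches into the class of all finite continuous-time Markov chains. We show that every first passage time of a chain with $n$ states, reversible or not, is in law a mixture of $n$ passage times of skip-free chains whose size is polynomial in $n$, uniformly in the transition rates. It is therefore also a passage time of one chain of polynomial size whose downward jumps have size at most two. A single skip-free chain, in contrast, can require exponentially many states. We further exhibit a Q-matrix that is not similar to any skip-free one, which answers a question of Grussler and Rantzer.
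\end{abstract}
\maketitle

\section{Introduction}

Explicit descriptions of the law of a first passage time are known mainly for processes that cannot jump over their target. For a birth-death chain the passage time from a reflecting end point is a sum of independent exponential variables \cite{KM}. For a skip-free downward chain, which may jump up arbitrarily but goes down one step at a time, the Laplace transform of the passage time from the top still factorises over the spectrum \cite{BS,Fill}. Choi and Patie \cite{CP} and Loeffen, Patie and Wang \cite{LPW} have developed a full fluctuation theory for such chains, in which the exit laws are expressed through a few fundamental excessive functions. As stressed in \cite{LPW}, it has proved hard to extend explicit results to wider classes of Markov processes.

One way to go further is to keep the theory and change the chain. Given a first passage time of an arbitrary chain, one looks for a skip-free chain, started at random, that has a passage time with the same law. For reversible chains \cite{Miclo,Fill} and for chains without cycles \cite{Cumani} this is possible without increasing the number of states. For a general finite chain, Mocanu and Commault \cite{MC} showed that some finite skip-free chain will do, but its size depends on the rates. To our knowledge, no bound in terms of the number of states has been available for any reduction of this kind.

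Our first main contribution is such a bound. Theorem \ref{thm_red} shows that every first passage law of an $n$-state chain is a mixture of $n$ passage laws of skip-free chains with $O(n^{26})$ states. So the identities of \cite{LPW} describe the first passage laws of all finite chains, at a polynomial cost that does not depend on the rates. As a consequence, every such law is a mixture of sums of polynomially many independent elementary variables, which is a non-reversible counterpart of the theorems in \cite{KM,Miclo}. Another consequence is that one chain of polynomial size with downward jumps of size at most two produces the same law. Our second main contribution is that these statements break down for a single skip-free chain. Theorem \ref{thm_gap} gives a chain with $n$ states and downward jumps of size at most two whose passage time cannot be reproduced by a skip-free chain with fewer than $c^n$ states, where $c>1$. Jumps of size one and of size two are thus separated by an exponential gap, whereas larger jumps add only a polynomial amount. We have not tried to optimise the exponent or the constant $c$.

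Linear algebra brings any matrix to Hessenberg form, so the whole difficulty is to keep the rates and the initial law nonnegative. To illustrate this, let $f$ be a first passage density and $D=d/dt$. Uniformisation at a large rate $\theta$ writes $f$ as the passage density of an infinite pure death chain with initial weights $\theta^{-1}(1+D/\theta)^kf(0)$, $k\geq0$. To stop after finitely many states one has to apply further factors that annihilate the exponentials in $f$ and keep the weights nonnegative. With $\theta$ fixed, the number of steps this takes grows with the ratio of the time scales present in $f$. We remove that dependence in two stages. We first split $f$ into $n$ pieces, each of which is almost monotone once its decay rate is factored out. We then follow each piece through only those time scales at which its Laplace transform has a zero or a pole.

The paper is organized as follows. Section \ref{sec_prelim} fixes the notation and recalls the results we use. Section \ref{sec_red} contains the polynomial reduction and Section \ref{sec_gap} the exponential lower bound. In Section \ref{sec_sim} we treat the related question of similarity and compare our results with the literature.

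\section{Preliminaries}\label{sec_prelim}

Let $X$ be a continuous-time Markov chain on a finite set, possibly killed, with lifetime $\zeta$, and let $T_A$ be the first hitting time of a set $A$. Suppose that $n$ states lie outside $A$ and that the initial law $\alpha$ is carried by them. If $Q$ is the restriction of the Q-matrix to these states and $v(x)$ is the rate of jumping from $x$ into $A$, then
\[
\mathbb P(T_A\in dt,\ T_A<\zeta)=\alpha e^{tQ}v\,dt .
\]
By a \emph{first passage law of an $n$-state chain} we mean the law of $T_A$ given $T_A<\zeta$, an event assumed to have positive probability. These are the phase-type laws.

It is convenient to drop the normalisation. A square matrix $M$ is \emph{Metzler} if its off-diagonal entries are nonnegative. We write $r(M)$ for the largest real part of its eigenvalues. By Perron--Frobenius theory, $r(M)$ is an eigenvalue and does not increase when $M$ is replaced by a principal submatrix. For $x>r(M)$ the resolvent $(x-M)^{-1}=\int_0^\infty e^{-xt}e^{tM}dt$ is nonnegative and increases with the entries of $M$.

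A \emph{representation of size $n$} of a function $f$ on $[0,\infty)$ is an identity $f(t)=\alpha e^{tM}v$ in which $M$ is an $n\times n$ Metzler matrix and $\alpha,v$ are nonnegative vectors. It is \emph{skip-free} if $v$ is the first unit vector $e_1$ and
\begin{equation}\label{skipfree}
M(x,y)=0\quad\text{for }y\leq x-2 .
\end{equation}
We write $\sfo(f)$ for the least size of a skip-free representation of $f$. It is unchanged if $f$ is multiplied by $ce^{\lambda t}$ with $c>0$ and $\lambda\in\mathbb R$, or if time is rescaled.

In any representation of $f\not\equiv0$ we may delete the states that lie on no path from the support of $\alpha$ to that of $v$. In the skip-free case what remains is an initial segment of states with $M(x,x-1)>0$. If $f$ is integrable, then after the deletion $r(M)<0$ and the vector $(-M)^{-1}v$ is positive. Conjugating $M$ by the corresponding diagonal matrix turns it into the Q-matrix of a chain that exits from the support of $v$. Hence a probability density $f$ has $\sfo(f)\leq N$ exactly when it is the density of $T_0$ for a skip-free downward chain on $\{0,\dots,N\}$ with some initial law.

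By another diagonal conjugation, a skip-free representation can be written with a matrix $H$ that satisfies $H(x,x-1)=1$. Let $H_k$ be its leading $k\times k$ submatrix, $p_k(z)=\det(z-H_k)$ and $p_0=1$. Expanding along the last column gives
\begin{equation}\label{recursion}
p_k(z)=zp_{k-1}(z)-\sum_{i=1}^kH(i,k)p_{i-1}(z).
\end{equation}
Throughout, $D=d/dt$.

\begin{lemma}\label{lem_poly}
Let $H$ be such a matrix, of size $N$.
\begin{enumerate}[label=(\arabic*)]
\item If $f(t)=\alpha e^{tH}e_1$ with $\alpha\geq0$, then $p_k(D)f\geq0$ on $[0,\infty)$ for $0\leq k\leq N$.
\item If $f$ is smooth, $p_N(D)f\equiv0$ and $p_k(D)f(0)\geq0$ for $k<N$, then $f(t)=\alpha e^{tH}e_1$ for some $\alpha\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{recursion}, $p_k(H)e_1=e_{k+1}$ for $k<N$ and $p_N(H)e_1=0$. This gives (1). For (2) put $\alpha(k+1)=p_k(D)f(0)$. Then $f$ and $\alpha e^{tH}e_1$ solve the same differential equation with the same initial data.
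\end{proof}

\begin{lemma}\label{lem_two}
Let $f=f_1+\dots+f_l$ be a probability density with $\sum_i\sfo(f_i)\leq N$. Then $f$ is the density of $T_0$ under $\mathbb P_1$ for a chain on $\{0,\dots,2N+1\}$ whose downward jumps have size at most two.
\end{lemma}
\begin{proof}
Write $f_i(t)=\alpha_ie^{tQ_i}v_i$, where $Q_i$ is the Q-matrix of a skip-free chain that exits only from its lowest state, $v_i$ is its vector of exit rates, and the $\alpha_i$ have total mass one. Place these chains one above the other on the odd states $3,5,\dots,2N+1$. If the lowest state of the $i$-th chain is $2\ell_i+1$, let it exit to $2\ell_i$. Choose $\theta$ larger than all holding rates and let every even state $2k\geq2$ jump to $2k-2$ at rate $\theta$. With $P_i=I+Q_i/\theta\geq0$ and $u=\theta/(\theta+q)$,
\[
\alpha_i(q-Q_i)^{-1}v_i=\sum_{k=0}^{\ell_i}\frac{\alpha_iP_i^kv_i}{\theta}\,u^{k+1}+u^{\ell_i+1}\alpha_iP_i^{\ell_i+1}(q-Q_i)^{-1}v_i .
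\]
Let state $1$ be left at rate $\theta$. For each $i$, give the jump from $1$ to $2k$ the weight $\alpha_iP_i^kv_i/\theta$, $0\leq k\leq\ell_i$, and give the jumps into the $i$-th chain the weights $\alpha_iP_i^{\ell_i+1}$. Taking $q=0$ shows that the weights add up to one. The displayed identity, summed over $i$, then says that $T_0$ has density $f$.
\end{proof}

We use two published results. The first is due to Dmitriev and Dynkin \cite{DD}: every eigenvalue $\lambda$ of a Metzler matrix $M$ of size $d\geq3$ satisfies
\begin{equation}\label{sector}
\Re\lambda+|\Im\lambda|\tan(\pi/d)\leq r(M).
\end{equation}
The second is the steepest increase property, conjectured by O'Cinneide \cite{OC99} and proved by Yao \cite{Yao}: if $f$ is a first passage density of a $d$-state chain, then
\begin{equation}\label{steep}
t\mapsto f(t)/t^{d-1}\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
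Applying this to $e^{-\epsilon t}f(t)$ and letting $\epsilon\downarrow0$ extends it to every $f$ that has a representation of size $d$ with $r(M)\leq0$.

\section{Reduction of first passage times to skip-free Markov chains}\label{sec_red}

\begin{theorem}\label{thm_red}
There is an absolute constant $C$ such that the following holds for the density $f$ of any first passage law of any $n$-state chain.
\begin{enumerate}[label=(\arabic*)]
\item The law is a mixture of at most $n$ laws, each of which is the law of $T_0$ for a skip-free downward chain with at most $Cn^{26}$ states and a random initial state.
\item The law is a mixture of at most $Cn^{27}$ laws, each of which is the law of a sum of at most $Cn^{26}$ independent variables. Each variable is either exponential or a geometric sum of i.i.d.\ Erlang variables.
\item $f$ is the density of $T_0$ under $\mathbb P_1$ for a chain on $\{0,\dots,N\}$, with $N\leq Cn^{27}$, whose downward jumps have size at most two.
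\end{enumerate}
\end{theorem}

The proof takes four lemmas. The first one splits $f$ into almost monotone pieces.

\begin{lemma}\label{lem_split}
If $f$ has a representation of size $n$, then $f(t)=\sum_{i=1}^ne^{\rho_it}U_i(t)$, where $\rho_i\in\mathbb R$, each $U_i$ has a representation of size at most $2n$ with $r(M)\leq0$, and
\[
U_i(s)\leq(2n)^nU_i(t),\qquad 0\leq s\leq t .
\]
\end{lemma}
\begin{proof}
Let $f(t)=\alpha e^{tM}v$. It is enough to split off one such term and leave a function with a representation of size $n-1$. After multiplying by an exponential we may assume $r(M)=0$. Some irreducible diagonal block of $M$ then has the eigenvalue $0$ and is diagonally conjugate to a conservative Q-matrix. Let $\pi$ be the stationary law of the latter and choose a state $a$ with $\pi(a)\geq1/n$.

The function $g(t)=e^{tM}(a,a)$ is a return probability of this conservative chain, so $g\leq1$. The expected time spent at $a$ during $[0,T]$ is largest when the chain starts at $a$, so $\int_0^Tg\geq\pi(a)T$. Taking $T=2nt$ gives $\int_t^{2nt}g\geq t$. Hence $g(s)\geq1/(2n)$ for some $s\in[t,2nt]$, and \eqref{steep} yields
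\begin{equation}\label{return}
(2n)^{-n}\leq g(t)\leq1,\qquad t\geq0 .
\end{equation}
Let $M',\alpha',v'$ be obtained by deleting the state $a$, and put $U(t)=f(t)-\alpha'e^{tM'}v'$. By block inversion, the Laplace transform of $U$ is that of $g$ multiplied by
\[
\bigl(\alpha(a)+\alpha'(z-M')^{-1}M(\cdot,a)\bigr)\bigl(v(a)+M(a,\cdot)(z-M')^{-1}v'\bigr).
\]
Thus $U$ is the convolution of $g$ with a nonnegative measure $\mu$. By \eqref{return}, $(2n)^{-n}\mu[0,t]\leq U(t)\leq\mu[0,t]$, which gives the stated inequality. Finally, $U$ is the contribution of the paths that visit $a$. It is therefore represented by a block triangular Metzler matrix whose diagonal blocks are $M'$, used before the first visit to $a$, and $M$, used from then on.
\end{proof}

In the next three lemmas $d$ is an integer larger than a suitable absolute constant. The function $U\not\equiv0$ has a representation of size at most $d$ with $r(M)\leq0$ and satisfies
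\begin{equation}\label{monotone}
U(s)\leq d^dU(t),\qquad0\leq s\leq t .
\end{equation}
In particular $U>0$ on $(0,\infty)$. The letter $K$ stands for a positive quantity bounded by $d^{Cd}$, with $C$ an absolute constant that may change from line to line.

Let $R$ be the Laplace transform of $U$. It is a rational function that vanishes at infinity and has at most $d$ poles. By \eqref{sector}, every pole $\lambda\neq0$ satisfies $|\arg\lambda|\geq\pi/2+\pi/d$, and so $\Re\lambda\leq-2|\lambda|/d$. Since $U(t)$ is the sum of the residues of $e^{tz}R(z)$, we have for every polynomial $p$,
\begin{equation}\label{residues}
p(D)U(0)=\text{the sum of the residues of }pR .
\end{equation}
For $t>0$ let $\Gamma_t$ be the upward oriented contour made of the two rays $\arg z=\pm(\pi/2+1/d)$, $|z|\geq1/t$, joined by the arc of $|z|=1/t$ that crosses the positive axis. All poles lie to its left, and $\Re z\leq-|z|/(2d)$ on the rays.

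\begin{lemma}\label{lem_bounds}
We have the following.
\begin{enumerate}[label=(\arabic*)]
\item For $x>0$, $K^{-1}U(1/x)\leq xR(x)\leq KU(1/x)$.
\item If $|z|\geq1/t$ and $z$ is at distance at least $|z|/(4d)$ from every pole, then $|R(z)|\leq KU(t)/|z|$. This applies to all $z\in\Gamma_t$.
\item For $t>0$ and $1\leq j\leq d^2$, $|U^{(j)}(t)|\leq3(16d^5/t)^jU(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Write $xR(x)=\int_0^\infty e^{-s}U(s/x)\,ds$. By \eqref{monotone} and \eqref{steep}, $U(s/x)\leq\max(d^d,s^d)U(1/x)$ for all $s$, and $U(s/x)\geq d^{-d}U(1/x)$ for $s\geq1$.

(2). Write $R=R_1/R_2$ in lowest terms and put $x=|z|$. By Chebyshev's inequality for the growth of a polynomial off an interval, $|R_1(z)|\leq C^d|R_1(y)|$ for some $y\in[x,2x]$. Every pole $\lambda$ satisfies $|y-\lambda|\leq|z-\lambda|+3x\leq13d|z-\lambda|$. Hence $|R(z)|\leq KR(y)\leq KR(x)$, and we conclude by (1) and \eqref{monotone}. A point of $\Gamma_t$ is at distance at least $|z|\sin(1/d)$ from the poles.

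(3). For complex $s$ with $|s-t|\leq t/(4d)$ we have $U(s)=\frac1{2\pi i}\int_{\Gamma_t}e^{sz}R(z)\,dz$, so (2) gives $|U(s)|\leq KU(t)$. Let $\Pi$ be the Taylor polynomial of $U$ at $t$ of degree $d^2$. On the interval $[t,t+t/(8d)]$, Cauchy's estimates give $|U-\Pi|\leq K2^{-d^2}U(t)\leq U(t)$, and \eqref{steep} gives $U\leq2U(t)$. Thus $|\Pi|\leq3U(t)$ there. By Markov's inequality for polynomials, each differentiation multiplies this bound by at most $2d^4\cdot8d/t$. Since $\Pi^{(j)}(t)=U^{(j)}(t)$, the claim follows.
\end{proof}

The next lemma says that a product of many short steps $1+sD$ acts on $U$ like a shift in time.

\begin{lemma}\label{lem_short}
Let $p=bw$, where $w(z)=\prod_i(1+s_iz)$ with $s_i>0$, and $b(z)=\prod_\mu(1-z/\mu)$ is a real polynomial. Put
\[
t=\sum_is_i,\qquad\sigma^2=\sum_is_i^2,\qquad\beta=\sum_\mu\frac1{|\mu|}.
\]
Assume that $t>0$, that $\sigma+\beta\leq d^{-10}t$ and that $bR$ has no pole of modulus at least $d^{18}/t$. Then $p(D)U(0)>0$.
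\end{lemma}
\begin{proof}
Put $\gamma=\sigma+\beta$, $J=d^2$ and $\phi(z)=p(z)e^{-tz}=\sum_j\phi_jz^j$, so that $\phi_0=1$. Since $|(1+y)e^{-y}|\leq e^{|y|^2/2}$ for all complex $y$,
\[
|\phi(z)|\leq\exp\bigl(\sigma^2|z|^2/2+\beta|z|\bigr).
\]
Cauchy's estimates on $|z|=1/\gamma$ give $|\phi_j|\leq e\gamma^j$. As there are at most $d$ poles, we can choose $r\in[d^{18}/t,2d^{18}/t]$ such that the circle $|z|=r$ is at distance at least $r/(4d)$ from all of them. For $|z|\leq r$ we have $|\phi(z)|\leq e^{t|z|/(4d)}$. Let $\psi(z)=\sum_{j\leq J}\phi_jz^j$. Treating the cases $2\gamma|z|\leq1$ and $2\gamma|z|>1$ separately, we get
\begin{equation}\label{remainder}
|\phi(z)-\psi(z)|\leq7(2\gamma|z|)^Je^{t|z|/(4d)},\qquad|z|\leq r .
\end{equation}
Also $|\psi(z)|\leq e(1+\gamma|z|)^J\leq e^{1+t|z|/(4d)}$ for all $z$.

By Lemma \ref{lem_bounds}(3),
\begin{equation}\label{mainterm}
\frac1{2\pi i}\int_{\Gamma_t}\psi(z)e^{tz}R(z)\,dz=\sum_{j\leq J}\phi_jU^{(j)}(t)\geq U(t)\Bigl(1-3e\sum_{j\geq1}(16d^{-5})^j\Bigr)\geq\frac{U(t)}2 .
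\end{equation}
By \eqref{residues}, $p(D)U(0)$ is the integral of $\phi(z)e^{tz}R(z)/(2\pi i)$ over the part of $\Gamma_t$ with $|z|\leq r$, closed by the arc of $|z|=r$ that crosses the negative axis. It differs from the left side of \eqref{mainterm} by three terms, which we bound with Lemma \ref{lem_bounds}(2). By \eqref{remainder}, the integral involving $\phi-\psi$ over the common part of the contours is at most
\[
KU(t)(8dJ\gamma/t)^J\leq KU(t)(8d^{-7})^{d^2}.
\]
The integral over the closing arc and the integral over the part of $\Gamma_t$ with $|z|>r$ are each at most $KU(t)e^{-tr/(4d)}\leq KU(t)e^{-d^{17}/4}$. For large $d$ the three terms add up to less than $U(t)/2$.
\end{proof}

\begin{lemma}\label{lem_construct}
We have $\sfo(U)\leq d^{26}$. Moreover, the matrix $H$ can be chosen so that its irreducible diagonal blocks are single states or simple cycles with constant diagonal, and the only transitions between blocks are those from $x$ to $x-1$.
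\end{lemma}
\begin{proof}
We build a list of polynomials $1=p_0,p_1,\dots,p_N$ to which Lemma \ref{lem_poly}(2) applies, working up to positive constant factors. Call $1/|\mu|$ a \emph{critical time} if $\mu\neq0$ is a zero or a pole of $R$. There are at most $2d$ critical times. If there are none, then $U$ is a multiple of a power of $t$ and $p_k(z)=z^k$ will do. So assume that there is at least one.

\emph{The operations.} Let $p$ be the last polynomial in the list. A \emph{step} of length $s>0$ appends $(1+sz)p$. To \emph{remove} a real pole $\lambda<0$ we append $(1-z/\lambda)p$. To remove a pole $\lambda=-x+iy$ with $y>0$, together with its conjugate, we put
\[
\kappa=4d,\qquad c=\frac y{\sin(2\pi/\kappa)},\qquad a=x+c\cos(2\pi/\kappa),
\]
and append $(z+a)^jp$ for $1\leq j<\kappa$, followed by $((z+a)^\kappa-c^\kappa)p$. The last factor vanishes at $\lambda$ and $\bar\lambda$. The roots of all these factors have real part at most
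\begin{equation}\label{roots}
c-a=-x+y\tan(\pi/\kappa)\leq-x/2\leq-|\lambda|/d .
\end{equation}
A multiple pole is removed as often as its multiplicity. These operations, as well as multiplication by $z$, are instances of \eqref{recursion} and give a matrix $H$ of the stated form.

Write the current polynomial as $bw$, where $w$ collects the steps and $b$, with $b(0)=1$, collects the removals. Define $t$, $\sigma$ and $\beta$ as in Lemma \ref{lem_short}.

\emph{The schedule.} Put $\delta=d^{-22}$ and $\Lambda=e^{d^2}$. Starting from $t=0$, repeat the following.
\begin{enumerate}[label=(\alph*)]
\item If $t>0$ and some critical time lies in $[t/\Lambda,t\Lambda^2]$, make one step of length $\delta t$. Then remove all remaining poles $\lambda$ that satisfy $|\lambda|t\geq d^{17}$ for the new value of $t$.
\item Otherwise, if there is a critical time larger than $t$, let $\tau$ be the first one and put $T=\tau/(2\Lambda)$. Make $1/\delta$ steps of length $\delta T$.
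\item Otherwise multiply by $z$ as many times as the order of the pole of $R$ at $0$, and stop.
\end{enumerate}
In (b) we have $T\geq\Lambda t/2$, and the new time $t+T$ lies in $[\tau/(2\Lambda),\tau/\Lambda]$. It is followed by moves of type (a) until $t>\tau\Lambda$. So there are at most $2d$ moves of type (b). Moves of type (a) start only from times in one of the intervals $[\tau/\Lambda^2,\tau\Lambda]$, so there are at most $13d^3/\delta$ of them. The removals contribute at most $4d^2$ polynomials. Hence $N\leq d^{26}$.

By induction, at the end of each move of type (a) or (b) we have $\sigma^2\leq\delta t^2$, and the poles removed are exactly those with $|\lambda|t\geq d^{17}$. When (c) begins, all nonzero poles have been removed. So $p_NR$ is a polynomial and $p_N(D)U\equiv0$. It remains to check that $p(D)U(0)\geq0$ for all polynomials $p$ in the list. This is clear for $p_0$.

\emph{Moves of type} (a). Here $\sigma\leq d^{-11}t$. By \eqref{roots}, $b$ has at most $4d^2$ roots, all of modulus at least $d^{16}/t$, so $\beta\leq4d^{-14}t$. The poles with $|\lambda|t\geq d^{18}$ were removed before the move began. Thus Lemma \ref{lem_short} applies to every polynomial appended.

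\emph{Moves of type} (b) \emph{and} (c). Let $t$ and $w_0$ be the time and the product of the steps when the move begins, and put $T=\infty$ in case (c). Each nonzero zero or pole of $R$ has modulus larger than $\Lambda/t$ or smaller than $1/(T\Lambda)$, and the roots of $b$ have modulus larger than $\Lambda/(dt)$. Therefore, for $z\neq0$ with $1/T\leq|z|\leq1/t$,
\begin{equation}\label{annulus}
b(z)R(z)=c_0z^{-m-1}\bigl(1+O(d^3/\Lambda)\bigr),
\end{equation}
where $m<d$ is an integer. We have $c_0>0$, since $b$ and $R$ are positive on the positive axis.

We claim that $m\geq0$. For $t=0$ this holds because $R$ vanishes at infinity. For $t>0$, Lemma \ref{lem_bounds}(1) and \eqref{monotone} show that the value of $xR(x)$ at $x=1/t$ is at most $K$ times its value at $x=2/(\Lambda t)$. As $b$ is close to $1$ at both points, this is incompatible with \eqref{annulus} if $m<0$. In case (c), $m+1$ is the order of the pole at $0$.

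The polynomials to be checked are $p=bw$, with $w=w_0(1+\delta Tz)^j$ and $1\leq j\leq1/\delta$ in case (b), and with $w=w_0z^j$ and $1\leq j\leq m$ in case (c). All poles of $bR$ lie inside the annulus' inner circle, or at $0$ in case (c), and $w$ has nonnegative coefficients. Write $w_m$ for the coefficient of $z^m$ in $w$. Integrating over $|z|=r$, we obtain from \eqref{residues} and \eqref{annulus} that
\[
p(D)U(0)=c_0\bigl(w_m+O(d^3\Lambda^{-1}w(r)r^{-m})\bigr)
\]
for every finite $r>0$ in $[1/T,1/t]$. Since $Kd^3/\Lambda\to0$ as $d\to\infty$, it suffices to find such an $r$ with $w(r)r^{-m}\leq Kw_m$. Note that $w_0(r)\leq e^{tr}\leq e$.

In case (b) with $j\geq m$, take $r=1/T$. Then $w(r)\leq e^2$ and $w_m\geq(\delta T)^m$, as required. In case (b) with $j<m$ and $t=0$, we have $pR=O(z^{-2})$ at infinity, so $p(D)U(0)=0$. In the remaining cases $t>0$ and we take $r=1/t$. The last $d$ steps in $w_0$ came from moves of type (a) and have length at least $\delta t/2$. In case (b), where $\delta T\geq t$, this gives
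\[
w_m\geq(\delta T)^j(\delta t/2)^{m-j},\qquad w(r)\leq e(2\delta T/t)^j .
\]
In case (c) it gives $w_m\geq(\delta t/2)^{m-j}$ and $w(r)\leq et^{-j}$. In both cases $w(r)r^{-m}\leq e(2/\delta)^dw_m\leq Kw_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_red}]
Apply Lemma \ref{lem_split} to $f$ and discard the terms that vanish. Apply Lemma \ref{lem_construct} to each $U_i$, with $d$ the larger of $2n$ and the absolute constant required above. The functions $e^{\rho_it}U_i(t)$ are nonnegative and add up to $f$, so they are integrable. By Section \ref{sec_prelim}, each is a multiple of the density of $T_0$ for a skip-free chain of size at most $d^{26}$. This proves (1), and (3) follows from Lemma \ref{lem_two}.

Diagonal conjugation preserves the diagonal of a matrix and the position of its zeros. So each of these chains passes downward through a series of single states and cycles, with one holding rate on each cycle. Given the initial state, the time spent in a single state is exponential. The time spent in a cycle is a sum of exponential variables plus a geometric number of Erlang distributed returns to its lowest state. All these times are independent, which proves (2).
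\end{proof}

\begin{remark}
For each chain in Theorem \ref{thm_red}(1), the Laplace transform of $T_0$ from a given state is a ratio of two values of a fundamental excessive function, by Section 3 of \cite{LPW}. Theorem \ref{thm_red} is a statement about the structure of first passage laws. It does not give a faster way of evaluating them than solving the original linear system.
\end{remark}

\section{An exponential gap for a single skip-free chain}\label{sec_gap}

We now show that the mixture in Theorem \ref{thm_red}(1) cannot be avoided and that the number two in Theorem \ref{thm_red}(3) cannot be lowered. We need two preparatory lemmas. The first attaches to a skip-free representation a monotone family of polynomials.

\begin{lemma}\label{lem_family}
Let $f(t)=\alpha e^{tH}e_1$ be a skip-free representation of size $N$ with $H(x,x-1)=1$. For each $\tau<r(H)$ there is a real monic polynomial $P_\tau(z)=(z-\tau)q_\tau(z)$ of degree at most $N$ with the following properties.
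\begin{enumerate}[label=(\arabic*)]
\item All roots of $P_\tau$ have real part at most $\tau$.
\item The function $G=q_\tau(D)f$ satisfies $G\geq0$ and $G'\geq\tau G$ on $[0,\infty)$.
\item $\Phi_\tau=P_\tau'/P_\tau$ is convex and decreasing on $(\tau,\infty)$, and $\Phi_\tau(x)\leq\Phi_{\tau'}(x)$ whenever $\tau<\tau'<\min(x,r(H))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the least index with $r(H_k)\geq\tau$, and let $c$ be the column $(H(i,k))_{i<k}$. For $x>r(H_{k-1})$,
\[
\frac{p_k(x)}{p_{k-1}(x)}=x-H(k,k)-\bigl((x-H_{k-1})^{-1}c\bigr)(k-1),
\]
where for $k=1$ the last term is absent and $r(H_0)=-\infty$. This function is strictly increasing and vanishes at $r(H_k)$. Hence $s=-p_k(\tau)/p_{k-1}(\tau)\geq0$. Let $M_\tau$ be $H_k$ with $s$ subtracted from its last diagonal entry, and put
\[
P_\tau(z)=\det(z-M_\tau)=p_k(z)+sp_{k-1}(z).
\]
The largest real root of $P_\tau$ is $\tau$. So $r(M_\tau)=\tau$, which is (1).

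The nonnegative vector $u=((\tau-H_{k-1})^{-1}c,1)$ satisfies $H_ku=\tau u+se_k$. By \eqref{recursion},
\[
z\sum_{i\leq k}u(i)p_{i-1}=p_k+\sum_{i\leq k}(H_ku)(i)p_{i-1}=P_\tau+\tau\sum_{i\leq k}u(i)p_{i-1}.
\]
Thus $q_\tau=\sum_{i\leq k}u(i)p_{i-1}$. Both $q_\tau$ and $P_\tau$ are nonnegative combinations of the $p_i$, so (2) follows from Lemma \ref{lem_poly}(1).

Finally, $\Phi_\tau(x)=\int_0^\infty e^{-xt}\tr e^{tM_\tau}dt$, which is convex and decreasing. For $\tau<\tau'$ the matrix $M_\tau$ is entrywise dominated by a leading principal submatrix of $M_{\tau'}$. This gives (3).
\end{proof}

Put $\nu=1/32$ and fix an integer $L\geq3$ so large that $\eta=\nu\tan(\pi/L)\leq10^{-9}$. Let
\[
\rho=1+\eta,\qquad\omega=1+i\nu,\qquad h(t)=e^{\rho t}+\Re e^{\omega t}.
\]
Then $\sfo(h)\leq L$. Indeed, let $S$ be the permutation matrix of the cycle $L\to L-1\to\dots\to1\to L$, and put $c=\nu/\sin(2\pi/L)$ and $M=(\rho-c)I+cS$. The vectors $(1)_l$ and $(e^{2\pi i(l-1)/L})_l$ are left eigenvectors of $M$ with eigenvalues $\rho$ and $\omega$. So $h(t)=\alpha e^{tM}e_1$ with $\alpha(l)=1+\cos(2\pi(l-1)/L)$.

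The second lemma shows that slowly growing terms cannot mask a large oscillation.

\begin{lemma}\label{lem_osc}
Let $d\geq11$ be an integer, $T=20d$ and $Z\in\mathbb C$. Let $E$ be a real solution of a linear differential equation of order $d$ with constant coefficients whose characteristic roots have real part at most $1/12$. Suppose that on $[0,3T]$,
\[
G(t)=E(t)+V(t)+\Re(Ze^{\omega t}),\qquad|V(t)|\leq2e^{\rho t},\qquad G'\geq G/2\geq0 .
\]
Then $|Z|\leq10e^{60\eta d}$.
\end{lemma}
\begin{proof}
For each $t_0$ the sequence $E(t_0+20k)$, $k\geq0$, satisfies a linear recurrence of order $d$ whose roots $\lambda_i$ have modulus at most $\xi=e^{20/12}$. By Newton's interpolation formula, the remainder of $x^k$ modulo $\prod_i(x-\lambda_i)$ has coefficients whose moduli add up to at most $\sum_j\binom kj\xi^{k-j}(2\xi)^j=(3\xi)^k$. Using this for $t_0\in[0,20]$ and $k<3d$, we get
\begin{equation}\label{extrap}
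B:=\sup_{[0,3T]}|E|\leq27^de^{T/4}\sup_{[0,T]}|E|\leq\tfrac14e^{T/2}\sup_{[0,T]}|E|.
\end{equation}
Put $Y=2e^{3\eta T}$ and $W=Y+|Z|$. On $[0,3T]$ we have $|V(t)|\leq Ye^t$ and $|G(t)-E(t)|\leq We^t$. For $t\leq T$ the differential inequality gives $0\leq G(t)\leq e^{-T/2}G(2T)$. Hence
\[
\sup_{[0,T]}|E|\leq e^{-T/2}(B+We^{2T})+We^T\leq e^{-T/2}(B+2We^{2T}).
\]
Together with \eqref{extrap} this yields $B\leq\frac23We^{2T}$. As $T\geq2\pi/\nu$, there is $t\in[2T,3T]$ with $\Re(Ze^{\omega t})=-|Z|e^t$. At that time $0\leq e^{-t}G(t)\leq\frac23W+Y-|Z|$, that is, $|Z|\leq5Y$.
\end{proof}

\begin{theorem}\label{thm_gap}
There is $c>1$ such that for all large $n$ there is a Markov chain on $\{0,\dots,n\}$, with downward jumps of size at most two, for which the density $f$ of $T_0$ under $\mathbb P_1$ satisfies $\sfo(f)\geq c^n$.
\end{theorem}
\begin{proof}
For $m\geq2\cdot10^6$ and $\epsilon>0$ put
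\[
f_\epsilon(t)=t^{m-1}+\sum_{j=0}^{m-1}\epsilon^{j+1}h(16^jt).
\]
The terms have skip-free representations of total size $m(L+1)$. By Lemma \ref{lem_two}, for large $\lambda$ a multiple of $e^{-\lambda t}f_\epsilon(t)$ is the density of $T_0$ under $\mathbb P_1$ for a chain of the required kind on $\{0,\dots,2m(L+1)+1\}$. Unused states can be added to reach any larger $n$. So it suffices to prove that $\sfo(f_\epsilon)\geq8^m$ when $\epsilon$ is small enough.

Suppose that, along a sequence $\epsilon\downarrow0$, $f_\epsilon$ has a skip-free representation of size $N<8^m$. Its matrix satisfies $r(H)\geq16^{m-1}\rho$. For $0\leq j<m$ apply Lemma \ref{lem_family} with $\tau=16^j/2$, and rescale by setting
\[
q_j(z)=\frac{q_\tau(16^jz)}{q_\tau(16^j\rho)},\qquad P_j(z)=(z-\tfrac12)q_j(z),\qquad\Phi_j=\frac{P_j'}{P_j}.
\]
The roots $\mu$ of $P_j$ have real part at most $1/2$. Therefore $u_\mu=1/(1-\mu)$ satisfies $|u_\mu|\leq2$ and $|u_\mu|^2\leq2\Re u_\mu$, and
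\begin{equation}\label{phis}
\Phi_j(1)=\sum_\mu\Re u_\mu\leq2N,\qquad-\Phi_j'(1)=\sum_\mu\Re u_\mu^2 .
\end{equation}
For the same reason,
\begin{equation}\label{qbound}
|q_j(z)|\leq(1+2|z-\rho|)^N,\qquad z\in\mathbb C .
\end{equation}
By Lemma \ref{lem_family}, the function $G_j=q_j(D)[f_\epsilon(16^{-j}\,\cdot)]$ satisfies $G_j'\geq G_j/2\geq0$, and
\begin{equation}\label{nextscale}
\Phi_{j+1}(1)\geq16\,\Phi_j(16).
\end{equation}
We show by induction that $\Phi_j(1)\geq8^jm/2$ for small $\epsilon$ in a subsequence. For $j=m-1$ this contradicts \eqref{phis}, because $m>32$.

By \eqref{qbound} we can pass to a subsequence along which $q_0$ converges to a polynomial $\bar q$, with $\bar q(\rho)=1$. The limit $\bar G=\bar q(D)t^{m-1}$ of $G_0$ is a polynomial with $\bar G'\geq\bar G/2\geq0$ on $[0,\infty)$, so it vanishes. Thus $z^m$ divides $\bar q$. By Hurwitz's theorem, $m$ roots of $q_0$ tend to $0$, and \eqref{phis} gives $\Phi_0(1)\geq m/2$ for small $\epsilon$.

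Now let $j<m-1$ and assume $\Phi_j(1)\geq8^jm/2$. Write
\[
\epsilon^{-j-1}G_j(t)=E(t)+V(t)+\Re\bigl(q_j(\omega)e^{\omega t}\bigr).
\]
Here $E$ comes from $t^{m-1}$ and from the terms of $f_\epsilon$ with index less than $j$. It solves an equation of order $d=4m$ whose characteristic roots have real part at most $\rho/16\leq1/12$. The function $V$ is $e^{\rho t}$ plus the contribution of the terms with index larger than $j$. By \eqref{qbound}, that contribution tends to $0$ uniformly on $[0,60d]$ as $\epsilon\downarrow0$. So for small $\epsilon$, Lemma \ref{lem_osc} gives $|q_j(\omega)|\leq10e^{240\eta m}$. As $q_j(\rho)=1$ and $|\omega-\frac12|\leq2(\rho-\frac12)$,
\begin{equation}\label{upper}
\log|P_j(\omega)/P_j(\rho)|\leq3+240\eta m .
\end{equation}
On the other hand, $|P_j(\omega)|^2=P_j(1)^2\prod_\mu|1+\nu^2u_\mu^2|$. We have $\log|1+y|\geq\Re y-|y|^2$ for $|y|\leq1/2$, and $|u_\mu|^4\leq8\Re u_\mu$. So by \eqref{phis},
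\[
\log|P_j(\omega)/P_j(1)|\geq-\tfrac12\nu^2\Phi_j'(1)-4\nu^4\Phi_j(1).
\]
Since $\Phi_j$ is decreasing, $\log(P_j(\rho)/P_j(1))\leq\eta\Phi_j(1)$. Combining these two bounds with \eqref{upper}, we find
\[
-\Phi_j'(1)\leq\Bigl(\frac1{128}+2048\eta\Bigr)\Phi_j(1)+6144+491520\,\eta m\leq\frac{\Phi_j(1)}{30},
\]
where the last inequality uses $\eta\leq10^{-9}$ and $\Phi_j(1)\geq m/2\geq10^6$. By convexity, $\Phi_j(16)\geq\Phi_j(1)+15\Phi_j'(1)\geq\Phi_j(1)/2$. Then \eqref{nextscale} gives $\Phi_{j+1}(1)\geq8\Phi_j(1)$, which completes the induction.
\end{proof}

\begin{remark}
The lower bound allows any initial law and any state-dependent killing. It therefore applies to the law of $T_a$ for a skip-free downward chain conditioned to hit $a$ before passing to $[b,\infty)$, in which case it bounds $b-a-1$ from below. It also applies to the lifetime of a killed skip-free downward chain started from its highest state. Indeed, transposing the representation of that lifetime and reversing the order of the states makes it skip-free in our sense.
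\end{remark}

\section{Similarity to skip-free Markov chains}\label{sec_sim}

Similarity is another way of transferring results between chains. It is used in \cite{CP} to pass from birth-death chains to certain skip-free ones, and one may ask whether it leads from skip-free chains to all finite chains. Grussler and Rantzer \cite{GR} proved that every Metzler matrix of size at most four is similar to a Metzler matrix satisfying \eqref{skipfree}, and asked whether this holds in higher dimensions. It does not, even if only the eigenvalues are to be preserved.

\begin{theorem}\label{thm_sim}
There is an irreducible conservative Q-matrix of size $50$ whose characteristic polynomial is not that of any Metzler matrix satisfying \eqref{skipfree}. The same is true for all matrices close enough to it.
\end{theorem}
\begin{proof}
Take five disjoint directed paths, indexed modulo $5$, with $7,8,9,11$ and $15$ states. The chain moves along each path at rate one. From the last state of path $i$ it jumps at rate $1/2$ to the first state of each of the paths $i-1$ and $i+1$. Its Q-matrix is $A-I$ with $A$ stochastic. The simple cycles of $A$ are two cycles of length $50$ and the five cycles $C_i$ formed by the paths $i$ and $i+1$. Each $C_i$ has weight $1/4$, their lengths are
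\[
(\ell_1,\dots,\ell_5)=(15,17,20,26,22),
\]
and $C_i$ is disjoint from $C_{i+2}$. Recall that for any square matrix $B$,
\begin{equation}\label{cycles}
\det(I-zB)=\sum\prod_C\bigl(-\mathrm{weight}(C)\,z^{|C|}\bigr),
\end{equation}
where the sum is over all families of disjoint simple cycles $C$.

Suppose that a Metzler matrix $B$ satisfies \eqref{skipfree} and has the same characteristic polynomial as $A$. From $\sum_{x,y}B(x,y)B(y,x)=\tr A^2=0$ we see that $B$ has zero diagonal, so $B\geq0$. By \eqref{skipfree}, its simple cycles are intervals of states. For $k<30$ we have $\tr B^k=\tr A^k=0$ unless $k$ is one of the $\ell_i$. So every interval of positive weight and length less than $30$ has one of the lengths $\ell_i$. By \eqref{cycles}, the intervals of length $\ell_i$ have total weight $1/4$.

The numbers $\ell_i+\ell_{i+2}$ are $35,43,42,41,39$. Each is less than $45$ and is a sum of two of the $\ell_j$ in only one way. The corresponding coefficient in \eqref{cycles} is $1/16$ for $A$. For $B$ it is the total weight of the disjoint pairs of intervals of lengths $\ell_i$ and $\ell_{i+2}$, minus a nonnegative contribution from single intervals. All pairs of intervals with these lengths, disjoint or not, have total weight $1/16$. Hence every such pair of positive weight is disjoint.

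Choose for each $i$ an interval $I_i$ of length $\ell_i$ and positive weight. Each $I_{i+2}$ lies entirely to the left or to the right of $I_i$. These two possibilities cannot alternate around the odd cycle $1,3,5,2,4$, so some $I_i$ lies between $I_{i-2}$ and $I_{i+2}$. Three disjoint intervals need at least $15+17+20=52$ states, a contradiction. Subtracting $I$ gives the first assertion.

For the second, we show that the characteristic polynomials of Metzler matrices $H$ of a given size satisfying \eqref{skipfree} form a closed set. By \eqref{cycles} we may assume that $H(x,x-1)=1$, with $H(i,j)$ the weight of the interval $[i,j]$. If the polynomials converge, then $\tr H^2$ is bounded, hence so is the diagonal of $H$, and $H+\theta I\geq0$ for a fixed $\theta$. For $i<j$ the entry $H(i,j)\leq\tr(H+\theta I)^{j-i+1}$ is then bounded as well. So a subsequence of the matrices converges.
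\end{proof}

We end by comparing our results with earlier work. For reversible chains, the description of passage times as mixtures of sums of exponential variables in \cite{Miclo,Fill} is closely tied to a positivity theorem of Micchelli and Willoughby \cite{MW} for symmetric matrices, and needs no additional states. For general chains, O'Cinneide \cite{OC99} conjectured that $n$ states always suffice within a particular family of skip-free representations, the unicyclic ones, and He and Zhang \cite{HZ} disproved this. Theorem \ref{thm_gap} shows that no subexponential number of states suffices, even among all skip-free representations. This includes the monocyclic representations of Mocanu and Commault \cite{MC}.

Two ingredients of Lemma \ref{lem_construct} come from that literature. Waiting until the dominant exponential takes over is the idea behind O'Cinneide's characterization of phase-type laws \cite{OC90}, and the use of a cycle to account for a pair of complex poles is taken from \cite{MC}. What is new is the splitting in Lemma \ref{lem_split} and the passage through the critical times, which together make the size independent of the rates. The extrapolation bound \eqref{extrap} is of the kind introduced by Tur\'an \cite{Turan}. The expansion \eqref{cycles} for Hessenberg matrices was used by Torre-Mayo et al.\ \cite{TM} to solve the nonnegative inverse eigenvalue problem in dimension four. The matrix $A$ in Theorem \ref{thm_sim} shows that Hessenberg matrices do not suffice for that problem in general.

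Some questions are left open. We do not know the best exponent in Theorem \ref{thm_red} or the smallest dimension in which Theorem \ref{thm_sim} holds. Nor have we proved an upper bound on $\sfo(f)$ in terms of $n$ alone to match Theorem \ref{thm_gap}.

\end{document}
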